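\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{as}{Assumption}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\def\E{{\rm E}}
\def\tr{{\rm tr}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\muh{\widehat\mu}
\def\mut{\widetilde\mu}
\def\tht{\widetilde\theta}
\def\jh{\widehat\jmath}

\begin{document}
\begin{frontmatter}

\title{Small Area Prediction with an Unspecified Transformation and Arbitrarily Dependent Random Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skewed survey responses are usually transformed before a mixed model is fitted, and the theory of the resulting predictors relies on a parametric transformation and independent areas. Both restrictions are removed here. It is shown that typical samples from two $m$-variate normal laws can have the same ordering only if the samples, and the laws, agree up to location and scale with a total squared error polylogarithmic in $m$. Only bounded means and variances and a lower bound on the covariance matrices are needed. A predictor on the original scale is then derived from the rank likelihood. In a model with $q$ parameters that identifies the scale of the transformation, its average excess mean squared error is of order $q/m$ in probability, up to logarithmic factors, when the inverse transformation is smooth and of polynomial growth. The corresponding bound in expectation is shown to be impossible. The results are applied to Fay-Herriot, penalized spline, spatial, nested and crossed models.
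\end{abstract}

\end{frontmatter}

\section{Introduction}

A survey designed for a whole country seldom has enough observations in each of its regions. Small area estimation compensates for this by linking the regions through a mixed model; see Rao and Molina (2015). The basic example is the model of Fay and Herriot (1979),
\begin{equation}\label{FH}
y_i=\theta_i+\varepsilon_i,\qquad \theta_i=x_i^\top\beta+v_i,\qquad i=1,\ldots,m,
\end{equation}
where $v_i\sim N(0,A)$ and $\varepsilon_i\sim N(0,D_i)$ are independent and the $D_i$ are known.

Variables such as income fit (\ref{FH}) only after a transformation $h$, and the target is then $\mu_i=h^{-1}(\theta_i)$. Slud and Maiti (2006) treated the logarithm. Sugasawa and Kubokawa (2017) let the data choose $h$ within the one-parameter dual power family of Yang (2006). They showed that estimation of the parameters adds $O(m^{-1})$ to the mean squared error (MSE) of the best predictor, and they gave a second-order unbiased MSE estimator. Sugasawa and Kubokawa (2019) developed a unit-level counterpart. However, a parametric family can be wrong just as the logarithm can, and these arguments use the independence of the areas. Independence is already lost when a penalized spline is added to (\ref{FH}) as in Opsomer et al. (2008). Sugasawa and Kubokawa (2017) left the joint estimation of such a spline and the transformation as an open problem.

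Unspecified increasing transformations have been studied mainly for independent observations. Horowitz (1996) estimated $h$ at the parametric rate. Pettitt (1982) used the likelihood of the ranks, and Bickel and Ritov (1997) established its efficiency in linear regression. Hoff (2007) gave a Gibbs sampler for rank likelihoods, and Hoff and Basu (2026) predicted a new response by an order statistic. For dependent data, there are results for independent clusters (Zeng et al., 2008), stationary Markov chains (Chen et al., 2009) and spatial survival data (Li and Lin, 2006). Transformed Gaussian fields are widely used (De Oliveira et al., 1997), and Bachoc et al. (2020) studied covariance estimation for them under exponentially decaying correlations. Kowal and Wu (2023) proved posterior consistency for a Bayesian treatment of $h$. To our knowledge, no prediction rate is available for a general mixed model. In such a model the covariance matrix may have eigenvalues of order $m$, and the histogram of the transformed responses need not approach any fixed distribution. Skewness caused by $h$ must then be told apart from skewness caused by the realized random effects.

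In this paper, we show that this can be done under any dependence. Our main result, Theorem \ref{thm:rigid}, states that the ordering of a normal vector separates any two normal laws, and their samples, up to location and scale and a polylogarithmic error. It requires no mixing, stationarity, replication or smoothness of $h$. As a consequence, an unspecified transformation is no more harmful than an unknown unit of measurement, up to logarithmic factors. Theorem \ref{thm:mse} turns this into an oracle inequality for prediction on the original scale, which also covers the choice among mixed models.

Section \ref{sec:model} introduces the model and the predictor and states the main results. Section \ref{sec:limit} examines their limits, and Section \ref{sec:app} applies them to standard small area models. Section \ref{sec:conc} concludes. All proofs are collected in the Appendix.

\section{Transformed Linear Mixed Model}\label{sec:model}

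\subsection{Model setup and best predictor}

Let $g:\R\to\R$ be an unknown strictly increasing function with inverse $h$. We observe $y_i=g(z_i)$, $i=1,\ldots,m$, where
\begin{equation}\label{model}
z=\theta+\varepsilon,\qquad \theta\sim N(\eta,K),\qquad \varepsilon\sim N(0,D).
\end{equation}
Here $\theta$ and $\varepsilon$ are independent, $D={\rm diag}(D_i)$ is known, and $\eta$ and $K$ are unknown. In a unit-level model we take $D=I$, since an unknown error variance is absorbed into $h$. Put $\Sigma=K+D$, $Q=\Sigma^{-1}$ and $P=N(\eta,\Sigma)$. The conditional law of $\theta_i$ given $y$ is $N(\tht_i,\tau_i^2)$, where
\begin{equation}\label{post}
\tht=z-DQ(z-\eta),\qquad \tau_i^2=D_i-D_i^2Q_{ii}.
\end{equation}
The best predictor of $\mu_i=g(\theta_i)$ is $\mut_i=\E[g(\theta_i)\mid y]$. It depends on $g$, $\eta$ and $K$.

\begin{as}\label{as:1}
For a constant $\kappa\ge2$ and all $i$, $|\eta_i|\le\kappa$, $\Sigma_{ii}\le\kappa$ and $D_i\ge\kappa^{-1}$.
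\end{as}

The correlations of the random effects are unrestricted. We write $\mathcal G$ for the set of all laws $N(\eta,\Sigma)$ on $\R^m$ with $|\eta_i|\le\kappa$, $\Sigma_{ii}\le\kappa$ and $\Sigma\succeq\kappa^{-1}I$.

Throughout, $C$ and $c$ are positive constants that depend only on $\kappa$ and may change from line to line, and $m$ exceeds such a constant. We fix $\delta\in[1/m,1/6]$ and write
$$
L=\lceil\log m\rceil,\qquad \Lambda=(L/\delta)^{C}.
$$
Order statistics are denoted by $z_{(1)}<\cdots<z_{(m)}$, and $\bar k=\min(k,m+1-k)$. The law of $az+b\one$ is denoted by $P_{a,b}$. Finally, ${\rm KL}$ is the Kullback-Leibler divergence, $B(P_1,P_2)=-\log\int\sqrt{p_1p_2}$ is the Bhattacharyya distance, and $\|\cdot\|_F$ is the Frobenius norm.

\subsection{Estimation of model parameters}

The ordering of $y$ is that of $z$, and it is unchanged when $z$ is replaced by $az+b\one$ with $a>0$. The following theorem shows that this is nearly the only ambiguity.

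\begin{thm}\label{thm:rigid}
For each $P\in\mathcal G$ there is a set $E$ with $P(E)\ge1-\delta$ that has the following property. For every $P^*=N(\eta^*,(Q^*)^{-1})\in\mathcal G$ and $t\ge1$, there are sets $S$ and $S^*$ with $P(S)\ge1-e^{-t}$ and $P^*(S^*)\ge1-e^{-t}$ such that, whenever $z\in E\cap S$ and $z^*\in S^*\cap[-L,L]^m$ have the same ordering, there exist $a\in[\kappa^{-1},\kappa]$ and $b\in\R$ with
\begin{equation}\label{point}
(z^*_{(l)}-az_{(k)}-b)^2\le \Lambda t/\bar k,\qquad 1\le k\le l\le\min(k+1,m),
\end{equation}
and
\begin{equation}\label{total}
\begin{split}
&\|z^*-az-b\one\|^2+B(P_{a,b},P^*)\\
&\qquad+\|Q(z-\eta)-aQ^*(z^*-\eta^*)\|^2+\|Q-a^2Q^*\|_F^2\le\Lambda t.
\end{split}
\end{equation}
\end{thm}

The norms in (\ref{total}) are not divided by $m$. Taking $t=\log(1/\delta)$, we see that if $\inf_{a>0,b}B(P_{a,b},P^*)>\Lambda$, the laws of the ranks under $P$ and $P^*$ have total variation distance at least $1-4\delta$. Conversely, their Bhattacharyya distance never exceeds this infimum.

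For estimation, take a finite list of candidates $P_j=N(\eta_j,K_j+D)$ satisfying Assumption \ref{as:1}, and weights $w_j$ with $\sum_je^{-w_j}\le1$. The list may be a fine grid in one parametric model or a union of grids in several models, and it need not contain $P$. Let $O(y)$ be the set of vectors in $[-L,L]^m$ with the same ordering as $y$.

\medskip\noindent
{\bf Rank likelihood method for prediction}
\begin{itemize}
\item[1.] Let $\jh$ maximize $\log P_j(O(y))-2w_j$, with ties broken by a fixed rule.
\item[2.] Generate $(\theta^*,z^*)$ from the model (\ref{model}) with parameters $(\eta_{\jh},K_{\jh})$, conditionally on $z^*\in O(y)$. Put $k_i=\max\{1,\#\{l:z^*_l\le\theta^*_i\}\}$.
\item[3.] With $\E^*$ denoting expectation over Step 2 given $y$, set
$$
\muh_i=\E^*[y_{(k_i)}],\qquad \widehat{\rm MSE}_i=\E^*[(y_{(k_i)}-\muh_i)^2].
$$
\end{itemize}

The method combines the rank likelihood of Pettitt (1982), the penalty of Barron and Cover (1991) and prediction by order statistics as in Hoff and Basu (2026). Its accuracy is governed by
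$$
H=1+\min_j\{w_j+{\rm KL}(P,P_j)\},
$$
the unnormalized index of resolvability of Barron and Cover (1991). This is the quantity that bounds the estimation error when $z$ itself is observed.

\begin{thm}\label{thm:est}
Let Assumption \ref{as:1} hold and let $g$ be any strictly increasing function. With probability at least $1-5\delta$, the data $y$ are such that, with conditional probability at least $1-m^{-2}$, the draw $z^*$ and the law $P^*=P_{\jh}$ satisfy {\rm(\ref{point})} and {\rm(\ref{total})} with $t=H$, for some $a\in[\kappa^{-1},\kappa]$ and $b\in\R$.
\end{thm}

In particular, $\widehat h(y_i)=z_i^*$ recovers $h$ up to location and scale, with error $\sqrt{\Lambda H/m}$ uniformly over the central half of the observations.

\subsection{Mean squared error of the empirical best predictor}

The conditional MSE of $\muh_i$ is
$$
{\rm MSE}_i=\E[(\muh_i-\mu_i)^2\mid y]={\rm Var}(\mu_i\mid y)+(\muh_i-\mut_i)^2.
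$$
The last term is the whole cost of not knowing $g$, $\eta$ and $K$. Since $D$ is given on the transformed scale, we need the model to identify the unit of that scale. We also need a condition that carries errors back to the original scale.

\begin{as}\label{as:2}
\begin{itemize}
\item[1.] For some $\kappa_0\ge1$, $m(a-1)^2\le\kappa_0\{1+B(P_{a,b},P_j)\}$ for all $j$, $a\in[\kappa^{-1},\kappa]$ and $b\in\R$.
\item[2.] The function $g$ is twice continuously differentiable and $|g(x)|+|g'(x)|+|g''(x)|\le G(|x|)$, where $G$ is nondecreasing and $G(x+u)\le e^{\kappa u}G(x)$ for $x,u\ge0$.
\end{itemize}
\end{as}

The first condition involves only the normal model, and it is verified in Section \ref{sec:app}. The predictor uses neither $\kappa_0$ nor $G$.

\begin{thm}\label{thm:mse}
Let Assumptions \ref{as:1} and \ref{as:2} hold, and put $G_m=G(C\sqrt L)$. With probability at least $1-6\delta$,
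\begin{equation}\label{regret}
\sum_{i=1}^m(\muh_i-\mut_i)^2\le\kappa_0\Lambda G_m^2H,\qquad
\sum_{i=1}^m(\widehat{\rm MSE}_i-{\rm MSE}_i)^2\le\kappa_0\Lambda G_m^4H.
\end{equation}
The first bound also holds for the target $\E[y_i\mid\theta]$ and its best predictor, if $\theta_i^*$ in the definition of $k_i$ is replaced by $\theta_i^*+e_i^*$ with an independent $e^*\sim N(0,D)$.
\end{thm}

If $G$ grows polynomially, as for every dual power transformation with a positive parameter, then $G_m$ is polylogarithmic. For the logarithmic transformation, $G_m=m^{o(1)}$.

\section{Lower Bounds}\label{sec:limit}

\subsection{Role of the assumptions}

Theorem \ref{thm:rigid} fails without a lower bound on $\Sigma$. If $\Sigma=m^{-10}I$, the means $\eta_i=i/m$ and $\eta_i=(i/m)^2$ produce the same ordering with probability tending to one.

Theorem \ref{thm:mse} fails without identification of the scale. Take $\eta=0$, $D=I$ and $K=AI$. The choices $A=1$, $h(y)=y$ and $A=3$, $h(y)=\sqrt2y$ both give $y\sim N(0,2I)$, while the best predictors are $y_i/2$ and $3y_i/4$.

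The factor $H$ is needed, up to logarithms, even for known $h$. If $h(y)=y$, $K=D=I$ and $\eta$ is constant on $q$ groups of equal size, then $\mut=(y+\eta)/2$. The first sum in (\ref{regret}) is then the loss in estimating $q$ normal means, whose minimax order is $q$, while a grid gives $H\le CqL$.

\subsection{Failure of the bound in expectation}

Under strong dependence, the random effects occasionally split the sample into groups that do not overlap. For this reason the polynomial dependence of $\Lambda$ on $1/\delta$, with an exponent depending on $\kappa$, cannot be avoided.

\begin{prp}\label{prp:lower}
For every $\epsilon>0$ and all large even $m$, there are two pairs $(P,g)$ with the following properties. With these two laws as the candidates, both pairs satisfy Assumptions \ref{as:1} and \ref{as:2}, with $\kappa$, $\kappa_0$ and a linear $G$ that do not depend on $m$. For every predictor, under at least one of the pairs,
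$$
\sum_{i=1}^m(\muh_i-\mut_i)^2\ge m/400
$$
with probability at least $m^{-\epsilon}$.
\end{prp}

Thus no predictor attains a nearly parametric rate for the unconditional excess MSE throughout this class of models.

\section{Application to Small Area Models}\label{sec:app}

Fix $\gamma>0$ and let $\bar D$ be the average of the $D_i$. We consider three structures, with no restriction on the form of $\eta$.
\begin{itemize}
\item[(a)] {\it Area-level models with global effects.} $\sum_i(D_i-\bar D)^2\ge\gamma m$ and $K=AI+K_0$, where $A\ge0$, $K_0\succeq0$, and the eigenvalues of $K_0$ other than the largest $\lfloor\gamma m/(8\kappa^2)\rfloor$ sum to at most $\sqrt m$.
\item[(b)] {\it Unit-level models.} $D=I$, and the columns of $K$ lie in a fixed subspace of dimension at most $(1-\gamma)m$.
\item[(c)] {\it Spatial and temporal area-level models.} $\sum_i(D_i-\bar D)^2\ge\gamma m$, the diagonal of $K$ is constant, and $\|K\|_F^2\le m/\gamma$.
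\end{itemize}

Structure (a) contains (\ref{FH}), regional effects, and penalized splines whose number of knots may be proportional to $m$. Structure (b) contains nested error, crossed and random slope models. Structure (c) contains stationary fields on a lattice with square-summable covariances.

\begin{prp}\label{prp:scale}
Suppose that $P$ and all the candidates satisfy Assumption \ref{as:1} and have the same structure {\rm(a)}, {\rm(b)} or {\rm(c)}. Then the first condition of Assumption \ref{as:2} holds with $\kappa_0$ depending only on $\kappa$ and $\gamma$.
\end{prp}

\begin{cor}\label{cor:q}
Consider a model of structure {\rm(a)}, {\rm(b)} or {\rm(c)} that satisfies Assumption \ref{as:1} and is indexed by a subset of $[-\kappa,\kappa]^q$, $q\ge1$. Suppose that the entries of $\eta$ and $K$ are $m^\kappa$-Lipschitz in the maximum norm of the parameter. Take a minimal $m^{-\kappa-1}$-net of the parameter set as the candidates, with every $w_j$ equal to the logarithm of its size. Then, for every true parameter and every $g$ satisfying the second condition of Assumption \ref{as:2}, with probability at least $1-6\delta$,
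$$
\frac1m\sum_{i=1}^m(\muh_i-\mut_i)^2\le\kappa_0\Lambda G_m^2\,\frac qm .
$$
\end{cor}

In the penalized spline model, $q$ counts the polynomial coefficients and the two variance components, whatever the number of knots. Hence the spline, its smoothing parameter and a nonparametric transformation can be estimated together at a nearly parametric cost in prediction.

\section{Concluding Remarks}\label{sec:conc}

We have shown that ranks identify a normal vector and its law up to location and scale under arbitrary dependence, with an error controlled by the complexity of the model. The resulting predictor and its conditional MSE estimator attain nearly parametric rates without a parametric transformation.

The powers of $\log m$ have not been optimized, and the bounds concern averages over the sampled areas. They do not give the area-specific second-order unbiasedness that is available for parametric transformations and independent areas. Step 2 of the method samples a normal law on a convex polytope, but we have not studied how to carry out Step 1 efficiently. Tied responses and estimated sampling variances also remain to be treated.

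\bigskip
\begin{center}{\bf Appendix}\end{center}
\setcounter{equation}{0}
\setcounter{lem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelem}{A.\arabic{lem}}

\noindent{\bf A1. Notation and outline.}\quad
Let $\phi$ and $\Phi$ be the standard normal density and distribution function. The coarse grid $\mathcal C$ and the fine grid $\mathcal F\supset\mathcal C$ consist of the multiples of $1/L$ and of $1/(mL)$, respectively, in $[-L-1,L+1]$. Scalar functions act on vectors coordinatewise.

Under $P\in\mathcal G$, write the law of $z_i$ given $z_1,\ldots,z_{i-1}$ as $N(\nu_i(z),\sigma_i^2)$. Then $\kappa^{-1}\le\sigma_i^2\le\kappa$, and $\nu(z)$ is a normal vector with mean $\eta$ and variances at most $\kappa$. If $\Sigma=\Gamma\Gamma^\top$ is the Cholesky decomposition, then $z-\nu(z)={\rm diag}(\sigma_i)\Gamma^{-1}(z-\eta)$, so that
\begin{equation}\label{lip}
\|\nu(x)-\nu(x')\|\le(1+\kappa)\|x-x'\|.
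\end{equation}
The corresponding quantities under $P^*$ carry a star.

We use two standard inequalities (Boucheron et al., 2013). A sum $N$ of independent indicators satisfies Bernstein's inequality $\Pr(|N-\E N|>\sqrt{2T\E N}+T)\le2e^{-T}$. If $X$ is a normal vector with variances at most $\kappa$ and $F$ is $1$-Lipschitz in the maximum norm, then $\Pr(|F(X)-\E F(X)|>w)\le2e^{-w^2/(2\kappa)}$. Also, if $X_i\in[0,1]$ are adapted variables with conditional means $p_i$, then $e^x\le1+2x$ on $[0,1]$ gives $\E\exp\sum_i(X_i-2p_i)\le1$. Hence
\begin{equation}\label{comp}
\Pr\Big(\sum_iX_i>2\sum_ip_i+T\Big)\le e^{-T}.
\end{equation}

The idea of the proof is as follows. If $z$ and $z^*$ have the same ordering, each threshold $s$ has a partner $s^*$ for which the events $z_i\le s$ and $z_i^*\le s^*$ coincide. The two laws then give two sequential forecasts of the same binary outcomes, and both must be calibrated, as in the prequential approach of Dawid (1984). Lemmas \ref{lem:cover} and \ref{lem:cal} allow both forecasts to be tested with the same weights. Suitable weights show that $s^*$ is locally an affine function of $s$, and Lemma \ref{lem:gap} joins the local pieces.

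\medskip\noindent{\bf A2. Preliminary lemmas.}

\begin{lem}\label{lem:cover}
Let $T\ge L$. There are a finite family $\mathcal X$ of measurable functions on $\R$, with $\log|\mathcal X|\le CL^3$, and a set of vectors in $\R^m$, called regular, with the following properties.
\begin{itemize}
\item[{\rm(i)}] Under every $P\in\mathcal G$, $z$ is regular with probability at least $1-e^{-T}$.
\item[{\rm(ii)}] A regular vector has at most $CT$ coordinates in any interval $(s,s']\subset[-L-1,L+1]$ of length at most $1/(mL)$.
\item[{\rm(iii)}] If $z,z^*\in[-L,L]^m$ are regular and have the same ordering, then $\|z-\chi(z^*)\|^2\le CL^4T$ for some $\chi\in\mathcal X$.
\end{itemize}
\end{lem}

\noindent{\it Proof.}
For $\zeta\in\R^m$, put $F_\zeta(s)=\sum_i\Phi(\sqrt\kappa(s-\zeta_i))$. Such mixtures have small entropy (cf.\ Ghosal and van der Vaart, 2001), and we use the following crude bound. Cover $[-L-1,L+1]$ by $CL$ intervals of radius $1/(2\sqrt\kappa)$. On an interval with center $s_0$, expand $F_\zeta$ in powers of $\sqrt\kappa(s-s_0)$. Since $|\Phi^{(n)}|\le n!$, all coefficients lie in $[-m,m]$, and the terms of degree above $\lceil\log_2(4m)\rceil$ contribute at most $1/4$. Classify the other coefficients into bins of length $1/4$, and keep one $F_\zeta$ for each occurring pattern of bins. This gives a family $\mathcal N$ with $\log|\mathcal N|\le CL^3$ that approximates every $F_\zeta$ within $1$ on $[-L-1,L+1]$.

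For $J=(s,s']$, write $F(J)=F(s')-F(s)$ and $N_z(J)=\#\{i:z_i\in J\}$. Call $z$ regular if, for some $F\in\mathcal N$ and all such $J\subset[-L-1,L+1]$,
\begin{equation}\label{reg}
|N_z(J)-F(J)|\le C\{\sqrt{TN_z(J)}+T\}.
\end{equation}
Under $P$, we can write $z$ as a random vector $\zeta$ plus independent $N(0,\kappa^{-1}I)$ noise. Given $\zeta$, Bernstein's inequality and a union bound give $|N_z(J)-F_\zeta(J)|\le C\{\sqrt{TF_\zeta(J)}+T\}$ for all $J$ with endpoints in $\mathcal F$, with probability at least $1-e^{-T}$. Monotonicity and $F_\zeta'\le Cm$ extend this to all $J$. It follows that $F_\zeta(J)\le2N_z(J)+CT$, and replacing $F_\zeta$ by its representative proves (i). Part (ii) follows from (\ref{reg}) and $F'\le Cm$.

For (iii), let $F$ and $F^*$ correspond to $z$ and $z^*$. For $s_j=j/L\in\mathcal C$, let $r_j$ be the largest $z_i^*$ with $z_i\le s_j$, or $-L-1$ if there is none. Round $r_j$ up to $\bar r_j\in\mathcal F$. For $u\in(\bar r_j,\bar r_{j+1}]$, let $\chi(u)$ be the point $s\in[s_j,s_{j+1}]$ at which $F((s_j,s])$ is nearest to $F^*((\bar r_j,u])$. Put $\chi=0$ elsewhere. The function $\chi$ is determined by $F$, $F^*$ and $CL^2$ points of $\mathcal F$, so the family $\mathcal X$ of all such functions has the stated size.

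By (ii), at most $CL^2T$ indices have $z_i^*$ in some $(r_j,\bar r_j]$, and they contribute at most $CL^4T$ to the squared error. Consider any other index, with $z_i\in J_j=(s_j,s_{j+1}]$, and put $n_j=N_z(J_j)$. Then $z_i^*\in(\bar r_j,\bar r_{j+1}]$ and $N_z((s_j,z_i])=N_{z^*}((r_j,z_i^*])\le n_j$. By (\ref{reg}) and (ii),
$$
|F(z_i)-F(\chi(z_i^*))|\le C(\sqrt{Tn_j}+T).
$$
If $n_j\le CT$, we use $|z_i-\chi(z_i^*)|\le1/L$. Otherwise $F(J_j)\ge n_j/2$. In $F'$, the terms centered in $[-3L,3L]$ vary by a bounded factor on $J_j$, and the others sum to at most $1$ there. Hence $F'\ge cLn_j$ on $J_j$, and $|z_i-\chi(z_i^*)|\le CL^{-1}\sqrt{T/n_j}$. In both cases the cell $J_j$ contributes at most $CT/L^2$. \hfill$\square$

\medskip
For $s\in\mathcal C$, define
$$
f(s)=\sum_i\phi\Big(\frac{s-\nu_i(z)}{\sigma_i}\Big).
$$
Let $n(s)$ be the number of $z_i\ge s$ if $s>0$ and the number of $z_i\le s$ if $s<0$, and put $n(0)=m$.

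\begin{lem}\label{lem:gap}
For $P\in\mathcal G$, there is a set $E$ with $P(E)\ge1-\delta$ on which the $z_i$ are distinct, $z$ and $\nu(z)$ lie in $[-L,L]^m$, and $n(s)\le\Lambda\{1+f(s)\}$ for all $s\in\mathcal C$.
\end{lem}

\noindent{\it Proof.}
The first two properties fail with probability at most $\delta/3$. Put $X=\nu(z)$, and let $d_k(v)$ be the $k$th smallest of the numbers $|X_i-v|$. We first show that
\begin{equation}\label{OU}
\E\,d_{\lceil k/2\rceil}(\rho v)\le\E\,d_k(v)+\kappa+2\sqrt\kappa,\qquad 0\le\rho\le1.
\end{equation}
If $X'$ is an independent copy of $X$, then $X^\rho=\eta+\rho(X-\eta)+\sqrt{1-\rho^2}(X'-\eta)$ has the law of $X$. For the $k$ indices at which $X$ is nearest to $v$, we have $|X_i^\rho-\rho v|\le d_k(v)+\kappa+|X_i'-\eta_i|$. The $\lceil k/2\rceil$th smallest of $k$ nonnegative numbers is at most twice their average. Applying this to the last term gives (\ref{OU}).

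Each $d_k(v)$ is $1$-Lipschitz in the maximum norm. With probability at least $1-\delta/3$, it is therefore within $w=C\sqrt{\log(L/\delta)}$ of its mean, simultaneously for all integers $|v|\le L+1$ and all powers of two $k\le m$.

Let $s\ge0$, and let $n'$ be the number of $X_i\ge s$. If $n'\ge1$, some interval $[v,v+1]$ with integer $v\in[\lfloor s\rfloor,L]$ contains at least $n'/(L+1)$ of the $X_i$. Thus $d_k(v)\le1$ for a power of two $k\ge n'/(2L+2)$. By (\ref{OU}) and concentration, $d_{\lceil k/2\rceil}(\lfloor s\rfloor)\le Cw$. Consequently $f(s)\ge cke^{-Cw^2}\ge n'/\Lambda$.

Finally, by (\ref{comp}), with probability at least $1-\delta/6$ we have, for all $s\ge0$ in $\mathcal C$,
\begin{align*}
\#\{i:z_i\ge s\}&\le2\sum_i\Phi\Big(\frac{X_i-s}{\sigma_i}\Big)+C\log(L/\delta)\\
&\le2n'+Cf(s)+C\log(L/\delta),
\end{align*}
because $\Phi(-u)\le C\phi(u)$ for $u\ge0$. The case $s\le0$ is symmetric, and at $s=0$ we add the two bounds. \hfill$\square$

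\begin{lem}\label{lem:cal}
Let $X_1,\ldots,X_m$ be adapted indicators with conditional means $p_i$, let $\psi_i\in(0,M]$ be predictable, and let $R\ge T\ge1$. With probability at least $1-(2L+3)e^{-T}$, every vector $\widetilde\psi\in(0,M]^m$ with $\sum_i\log^2(\widetilde\psi_i/\psi_i)\le R$ satisfies
$$
\Big|\sum_i\widetilde\psi_i(X_i-p_i)\Big|\le C\Big(\sqrt{R\widetilde V}+MR\Big),\qquad
\widetilde V=\sum_i\widetilde\psi_i^2p_i(1-p_i).
$$
\end{lem}

\noindent{\it Proof.}
Put $\xi_i=X_i-p_i$ and $V=\sum_i\psi_i^2p_i(1-p_i)\le mM^2$. For $|\lambda|\le1/M$, the variable $\exp(\lambda\sum_i\psi_i\xi_i-\lambda^2V)$ has mean at most one. Apply Markov's inequality for $\lambda=\pm2^{-k}/M$, $0\le k\le L$, and choose the best $k$. Also apply (\ref{comp}) to $\psi_i^2\xi_i^2/M^2$. With the stated probability,
$$
\Big|\sum_i\psi_i\xi_i\Big|\le3\sqrt{TV}+2MT,\qquad \sum_i\psi_i^2\xi_i^2\le2V+M^2T.
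$$
At most $R$ indices have $|\log(\widetilde\psi_i/\psi_i)|>1$. For the others, $|\widetilde\psi_i-\psi_i|\le2\psi_i|\log(\widetilde\psi_i/\psi_i)|$. Hence $V\le e^2\widetilde V+M^2R$, and the Cauchy-Schwarz inequality gives
$$
\Big|\sum_i(\widetilde\psi_i-\psi_i)\xi_i\Big|\le MR+2\sqrt{R(2V+M^2T)}.
$$
Combining these bounds proves the lemma. \hfill$\square$

\begin{lem}\label{lem:normal}
Let $P_r=N(\eta_r,\Sigma_r)$ with $Q_r=\Sigma_r^{-1}\preceq\kappa^3I$, $r=1,2$. Put $B=B(P_1,P_2)$ and $W=\Sigma_1+\Sigma_2$. Then
$$
\|Q_1-Q_2\|_F^2\le CB,\qquad \|W^{-1/2}(\Sigma_1-\Sigma_2)W^{-1/2}\|_F^2\le4B.
$$
For $T>0$, there are sets $S_r$ with $P_r(S_r)\ge1-e^{-T}$ such that, for all $x_1\in S_1$ and $x_2\in S_2$,
$$
B+\|Q_1(x_1-\eta_1)-Q_2(x_2-\eta_2)\|^2\le C(T+\|x_1-x_2\|^2).
$$
\end{lem}

\noindent{\it Proof.}
Choose affine coordinates $u$ in which $\sqrt{p_1p_2}$ is $e^{-B}$ times the standard normal density and
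$$
\ell(u)=\tfrac12\log(p_1/p_2)=\ell_0+\sum_k(\beta_ku_k-d_ku_k^2/2),\qquad |d_k|<1.
$$
The map $x\mapsto u$ is $\kappa^{3/2}$-Lipschitz, and the two precision matrices become ${\rm diag}(1\pm d_k)$. The identity $\int p_1\int p_2=1$ gives
$$
2B=\sum_k\Big\{-\frac12\log(1-d_k^2)+\frac{\beta_k^2}{1-d_k^2}\Big\}\ge\sum_k\Big(\frac{d_k^2}2+\beta_k^2\Big).
$$
The two squared Frobenius norms are at most $C\sum d_k^2$ and equal to $\sum d_k^2$, respectively. This proves the first assertion.

Let $Y(u)=\|\nabla\ell(u)\|$, so that $Y^2\le2\sum_k(\beta_k^2+d_k^2u_k^2)$. For standard normal $u$,
$$
\E e^{Y^2/32}\le\exp\sum_k(\beta_k^2/16+d_k^2/8)\le e^{B/2}.
$$
Therefore $\exp(-\ell+Y^2/32+B/2)$ has mean at most one under $P_1$, and so does $\exp(\ell+Y^2/32+B/2)$ under $P_2$. Let $S_1$ and $S_2$ be the sets on which these variables are at most $e^T$. Write $u^1,u^2$ for the coordinates of $x_1,x_2$, and $Y_r=Y(u^r)$. Since $\ell$ is quadratic,
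$$
B+\frac{Y_1^2+Y_2^2}{32}\le2T+\ell(u^1)-\ell(u^2)\le2T+\frac{Y_1+Y_2}2\|u^1-u^2\|.
$$
Thus $B+Y_1^2\le C(T+\|x_1-x_2\|^2)$. Finally, $\|Q_1(x_1-\eta_1)-Q_2(x_1-\eta_2)\|\le CY_1$ and $\|Q_2(x_1-x_2)\|\le C\|x_1-x_2\|$. \hfill$\square$

\medskip\noindent{\bf A3. Proof of Theorem \ref{thm:rigid}.}\quad
Take $E$ from Lemma \ref{lem:gap}, and put $T=t+CL^3$ with $C$ large. Note that $T\le\Lambda t$.

\smallskip\noindent{\it Step 1: the weights.}
Let $[x]$ be the nearest point to $x$ in $[-3L,3L]$. Fix $s_0\in\mathcal C$ and $s,s^*\in\mathcal F$ with $|s-s_0|\le1/L$. For real $x$ and $x^*$, define
$$
\omega_i=\phi\Big(\frac{s_0-[x]}{\sigma_i}\Big),\qquad
u_i=\frac{s-[x]}{\sigma_i},\qquad u_i^*=\frac{s^*-[x^*]}{\sigma_i^*},
$$
$$
\Delta_i=\int_0^1\phi(u_i+v(u_i^*-u_i))\,dv,\qquad \psi_i(x,x^*)=\omega_i/\Delta_i.
$$
These weights satisfy the exact identity
\begin{equation}\label{secant}
\psi_i\{\Phi(u_i^*)-\Phi(u_i)\}=\omega_i(u_i^*-u_i).
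\end{equation}
All arguments of $\phi$ above are bounded by $CL$, and $|(\log\phi)'(u)|=|u|$. Hence $\log\psi_i$ is $CL$-Lipschitz in $(x,x^*)$, and $\omega_i\le C\phi(u_i)$. Restricting the integral to $v\le L^{-2}$ or to $v\ge1-L^{-2}$ gives $\Delta_i\ge cL^{-2}\max\{\phi(u_i),\phi(u_i^*)\}$. Since $\Phi(u)\Phi(-u)\le C\phi(u)$, it follows that
\begin{equation}\label{wb}
\psi_i\le CL^2,\qquad
\psi_i^2\{\Phi(u_i)\Phi(-u_i)+\Phi(u_i^*)\Phi(-u_i^*)\}\le CL^4\omega_i.
\end{equation}

\noindent{\it Step 2: the sets $S$ and $S^*$.}
Let $\mathcal A$ be a $1/(mL)$-net of $[\kappa^{-1},\kappa]\times[-CL,CL]$ with at most $m^C$ points. We define $S$ by the following requirements on $z$, and $S^*$ by those on $z^*$.
\begin{itemize}
\item[1.] Both vectors are regular in the sense of Lemma \ref{lem:cover}.
\item[2.] For all $(s_0,s,s^*)$ as above and all $\chi\in\mathcal X$, the conclusion of Lemma \ref{lem:cal} holds with $M=CL^2$ and $R=CL^6T$. For $z$, it is applied to the indicators $1(z_i\le s)$ with weights $\psi_i(\nu_i(z),\nu_i^*(\chi(z)))$. For $z^*$, it is applied to $1(z_i^*\le s^*)$ with weights $\psi_i(\nu_i(\chi(z^*)),\nu_i^*(z^*))$.
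\item[3.] At most $CT$ indices have $|z_i^*-\nu_i^*(z^*)|>2L$.
\item[4.] For all $(a,b)\in\mathcal A$, the points $az+b\one$ and $z^*$ lie in the sets $S_1$ and $S_2$ of Lemma \ref{lem:normal} for the pair $(P_{a,b},P^*)$.
\end{itemize}
The weights in the second requirement are predictable because $\chi$ acts coordinatewise. The third requirement fails with probability at most $e^{-T}$ by (\ref{comp}). A union bound shows that each set has probability at least $1-\exp(CL^3-T)\ge1-e^{-t}$.

\smallskip\noindent{\it Step 3: local linearity.}
Let $z$ and $z^*$ be as in the theorem. From now on, evaluate the quantities of Step 1 at $x=\nu_i(z)$ and $x^*=\nu_i^*(z^*)$, and call the resulting weights $\widetilde\psi_i$. Since $z\in E$, we have $[\nu_i(z)]=\nu_i(z)$ and $\sum_i\omega_i=f(s_0)$. By the third requirement, $[\nu_i^*(z^*)]\ne\nu_i^*(z^*)$ for at most $CT$ indices.

Apply Lemma \ref{lem:cover}(iii) in both directions, together with (\ref{lip}) and the Lipschitz property of $\log\psi_i$. This shows that $\log\widetilde\psi$ is within squared distance $R$ of the logarithm of one of the predictable weight vectors for $z$, and likewise for $z^*$. Hence the second requirement and (\ref{wb}) give
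\begin{equation}\label{both}
\begin{split}
&\Big|\sum_i\widetilde\psi_i\{1(z_i\le s)-\Phi(u_i)\}\Big|
+\Big|\sum_i\widetilde\psi_i\{1(z_i^*\le s^*)-\Phi(u_i^*)\}\Big|\\
&\qquad\le L^C\{\sqrt{Tf(s_0)}+T\}.
\end{split}
\end{equation}
Here the truncated indices change the second sum by at most $CL^2T$, and its variance term by at most $CL^4T$.

Call $(s,s^*)\in\mathcal F^2$ matched if $\#\{i:z_i\le s\}$ and $\#\{i:z_i^*\le s^*\}$ differ by at most $CT$. The orderings agree, so for a matched pair the two indicators in (\ref{both}) differ for at most $CT$ indices. Subtracting the two sums and using (\ref{secant}), we obtain
$$
\Big|\sum_i\omega_i(u_i^*-u_i)\Big|\le L^C\{\sqrt{Tf(s_0)}+T\}.
$$
The left side equals $|s^*-\alpha_{s_0}(s)|\sum_i\omega_i/\sigma_i^*$, where
$$
\alpha_{s_0}(s)=\frac{\sum_i\omega_i\{[\nu_i^*(z^*)]/\sigma_i^*+(s-\nu_i(z))/\sigma_i\}}{\sum_i\omega_i/\sigma_i^*}.
$$
The $\omega_i$ do not depend on $(s,s^*)$. Thus $\alpha_{s_0}$ is an affine function, with slope in $[\kappa^{-1},\kappa]$, and it is bounded by $CL$ on $[-L-1,L+1]$. If $f(s_0)\ge T$ we divide by $\sum_i\omega_i/\sigma_i^*\ge cf(s_0)$, and otherwise we use $|s^*-\alpha_{s_0}(s)|\le CL$. With Lemma \ref{lem:gap}, this yields
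\begin{equation}\label{local}
|s^*-\alpha_{s_0}(s)|\le L^C\sqrt{\frac{T}{1+f(s_0)}}\le\Lambda\sqrt{\frac{T}{n(s_0)}}
\end{equation}
for every matched pair with $|s-s_0|\le1/L$, provided that $n(s_0)\ge1$.

\smallskip\noindent{\it Step 4: global linearity.}
Every $s_j\in\mathcal C$ has a matched partner, namely the point $\bar r_j$ in the proof of Lemma \ref{lem:cover}. Let $s_0>0$ with $n(s_0)\ge1$, and put $s_0'=s_0-1/L$, so that $n(s_0')\ge n(s_0)$. By (\ref{local}), the functions $\alpha_{s_0}$ and $\alpha_{s_0'}$ differ by at most $2\Lambda\sqrt{T/n(s_0)}$ at both $s_0$ and $s_0'$. Being affine, they differ by at most $CL^2$ times this amount on $[-L-1,L+1]$. Summing over the at most $CL^2$ steps between $0$ and $s_0$ gives
$$
|\alpha_{s_0}-\alpha_0|\le\Lambda\sqrt{T/n(s_0)}\quad\text{on }[-L-1,L+1].
$$
The same holds for $s_0<0$. Hence (\ref{local}) remains true with $\alpha_0$ in place of $\alpha_{s_0}$.

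Let $k$ and $l$ be as in (\ref{point}), and round $(z_{(k)},z^*_{(l)})$ up to $(s,s^*)\in\mathcal F^2$. This pair is matched by Lemma \ref{lem:cover}(ii). Round $z_{(k)}$ toward zero to a point $s_0\in\mathcal C$. Then $|s-s_0|\le1/L$ and $n(s_0)\ge\bar k$. Finally, replace the coefficients of $\alpha_0$ by a nearest $(a,b)\in\mathcal A$. The rounding errors are at most $C/m$, so (\ref{point}) follows.

Summing (\ref{point}) over $l=k$ gives $\|z^*-az-b\one\|^2\le\Lambda t$. The other terms of (\ref{total}) are bounded by the fourth requirement and Lemma \ref{lem:normal}, with $x_1=az+b\one$, $x_2=z^*$, $Q_1=Q/a^2$ and $Q_1(x_1-\eta_1)=Q(z-\eta)/a$. \hfill$\square$

\medskip\noindent{\bf A4. Proof of Theorem \ref{thm:est}.}\quad
Let $U$ be the ordering of $z$ if $z\in[-L,L]^m$, and an additional symbol otherwise. Let $p$ and $p_j$ be its probability functions under $P$ and $P_j$. On $E$, $p_j(U)=P_j(O(y))$.

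Let $j_0$ attain the minimum in $H$. The positive part of $\log\{p(U)/p_{j_0}(U)\}$ has mean at most ${\rm KL}(P,P_{j_0})+1$, and $p_j(U)/p(U)$ has mean at most one. By Markov's inequality, with probability at least $1-2\delta$,
$$
\log p_{j_0}(U)-2w_{j_0}\ge\log p(U)-H/\delta,\qquad
p_j(U)\le e^{w_j}p(U)/\delta\ \text{ for all }j.
$$
On this event and on $E$, the definition of $\jh$ implies
\begin{equation}\label{sel}
p(U)\le e^{H/\delta}p_{\jh}(U),\qquad w_{\jh}\le2H/\delta.
\end{equation}
The set $\mathcal J=\{j:w_j\le2H/\delta\}$ has at most $e^{2H/\delta}$ elements. Put $t=3H/\delta+4L\le\Lambda H$, and let $S_j$ and $S_j^*$ be the sets of Theorem \ref{thm:rigid} for $P^*=P_j$. With probability at least $1-\delta$, $z\in S_j$ for all $j\in\mathcal J$.

For each $j$, let $\mathcal B_j$ be any event for $(\theta^*,z^*)$ that contains $\{z^*\notin S_j^*\}$ and has probability at most $2e^{-t}$ under the unconditioned $j$th model. Let $\pi$ be the probability of $\mathcal B_{\jh}$ in Step 2 of the method. Summing over the orderings $U$ for which (\ref{sel}) holds, we get
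$$
\sum_Up(U)\,\pi\le e^{H/\delta}\sum_{j\in\mathcal J}\sum_Up_j(U)\Pr\nolimits_j(\mathcal B_j\mid U)\le2e^{3H/\delta-t}\le2m^{-4}.
$$
Hence $\pi\le m^{-2}$ outside a further event of probability at most $\delta$. Theorem \ref{thm:rigid} now gives the result. \hfill$\square$

\medskip\noindent{\bf A5. Proof of Theorem \ref{thm:mse}.}\quad
We keep $t$ from A4. Under each unconditioned candidate model, with probability at least $1-e^{-t}$, we have for all $s$
\begin{equation}\label{count}
\#\{i:\theta_i^*\le s\}\le4\,\#\{i:z_i^*\le s\}+24t,
\end{equation}
and the same with $\le s$ replaced by $\ge s$. Indeed, given $\theta^*$, among any $N$ specified indices fewer than $N/4$ have $z_i^*\le\theta_i^*$ with probability at most $e^{-N/8}$. It suffices to apply this with $N\ge24t$ at the $m$ thresholds $s=\theta_l^*$, and likewise in the other direction. We include the failure of (\ref{count}) in $\mathcal B_j$.

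With probability at least $1-\delta$, all $|z_i|$ and $|\tht_i|$ are at most $x_0/2$, where $x_0=C\sqrt L$. Multiply $g$ by a smooth cutoff that equals one on $[-x_0,x_0]$ and vanishes outside $[-x_0-1,x_0+1]$. The resulting function $g_0$ and its first two derivatives are bounded by $CG_m$. Replacing $g$ by $g_0$ does not change $\muh_i=\E^*[g(z_{(k_i)})]$. For $C$ large it changes $\mut_i$ by at most
$$
G(x_0)\E[e^{\kappa\tau_i|Z|}1(\tau_i|Z|>x_0/2)]\le G_m/m,\qquad Z\sim N(0,1).
$$
We may therefore take $\mut_i=\Psi(\tht_i,\tau_i^2)$, where $\Psi(x,v)=\E g_0(x+\sqrt vZ)$. The function $\Psi$ is $CG_m$-Lipschitz, since its partial derivatives are $\E g_0'$ and $\E g_0''/2$.

For $z^*\in S^*_{\jh}$, let $(a,b)\in\mathcal A$ be given by Theorem \ref{thm:rigid}, and otherwise let $(a,b)=(1,0)$. Let $\tht^*$ and $\tau_i^{*2}$ be given by (\ref{post}) for $z^*$ and $P_{\jh}$. Conditioning on $z^*$ shows that $\muh_i-\mut_i=\E^*[R_{1i}+R_{2i}]$, where
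$$
R_{1i}=g_0(z_{(k_i)})-g_0\Big(\frac{\theta_i^*-b}a\Big),\qquad
R_{2i}=\Psi\Big(\frac{\tht_i^*-b}a,\frac{\tau_i^{*2}}{a^2}\Big)-\Psi(\tht_i,\tau_i^2).
$$
Both terms are bounded by $CG_m$, and $\pi\le m^{-2}$. By Jensen's inequality it suffices to bound $\sum_i(R_{1i}^2+R_{2i}^2)$ outside $\mathcal B_{\jh}$.

By (\ref{count}), at most $C(k+t)$ indices have $\bar k_i\le k$. Those with $\bar k_i\le t$ contribute at most $CG_m^2t$ to $\sum_iR_{1i}^2$. For the others, $z^*_{(k_i)}\le\theta_i^*<z^*_{(k_i+1)}$, so (\ref{point}) gives $R_{1i}^2\le G_m^2\Lambda t/\bar k_i$. Summing over dyadic ranges of $\bar k_i>t$ yields $\sum_iR_{1i}^2\le G_m^2\Lambda t$.

Next, (\ref{post}) gives
\begin{align*}
\frac{\tht^*-b\one}a-\tht&=\frac{z^*-az-b\one}a+\frac{D\{Q(z-\eta)-aQ^*(z^*-\eta^*)\}}{a^2}\\
&\qquad+(1-a^{-2})DQ(z-\eta),\\
\frac{\tau_i^{*2}}{a^2}-\tau_i^2&=(a^{-2}-1)D_i+\frac{D_i^2(Q_{ii}-a^2Q^*_{ii})}{a^4}+(1-a^{-4})D_i^2Q_{ii}.
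\end{align*}
We have $\|Q(z-\eta)\|^2\le CmL^2$ and $Q_{ii}\le\kappa$. Moreover, $m(a-1)^2\le\kappa_0\Lambda t$ by (\ref{total}) and Assumption \ref{as:2}. Using (\ref{total}) for the remaining terms, we get $\sum_iR_{2i}^2\le\kappa_0G_m^2\Lambda t$. This proves the first bound in (\ref{regret}).

The argument used only the envelope of the integrand $g$, and not its monotonicity. It therefore applies on the same event to $g^2$, which has envelope $2G^2$. The second bound follows from $|\muh_i|\le G_m$ and
$$
\widehat{\rm MSE}_i-{\rm MSE}_i=\E^*[y_{(k_i)}^2]-\E[\mu_i^2\mid y]-2\muh_i(\muh_i-\mut_i).
$$

For the target $\E[y_i\mid\theta]$, both conditional variances increase by $D_i$, which adds $(a^{-2}-1)D_i$ to their difference above. Inequality (\ref{count}) also holds with $\theta_i^*+e_i^*$ in place of $\theta_i^*$. To see this, condition on the unordered pairs $\{z_i^*,\theta_i^*+e_i^*\}$. Each $z_i^*$ is then the smaller member of its pair with probability $1/2$, independently over $i$, and the same binomial bound applies. The rest of the proof is unchanged. \hfill$\square$

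\medskip\noindent{\bf A6. Proof of Proposition \ref{prp:lower}.}\quad
Split the areas into two groups of size $m/2$. In group $r=1,2$, let $D_i=r$ and $\theta_i=\xi_r+v_i$, with independent $\xi_r\sim N(0,s^2)$ and $v_i\sim N(0,A)$, where $s^2=60/\epsilon$. The first pair has $A=1$ and $h(y)=y$. The second has $A=2$ and a smooth $h$ with $h'>0$ that equals $\sqrt{3/2}\,y$ for $y\ge1$ and $\sqrt{4/3}\,y$ for $y\le-1$. The assumptions hold by case (a) of Proposition \ref{prp:scale}.

Put $x=6\sqrt{\log m}$. Let $\mathcal Y$ be the set of $y$ whose group means satisfy $\bar y_1\in[x,x+1]$ and $\bar y_2\in[-x-1,-x]$, whose deviations from the group means are all at most $x/2$ in absolute value, and whose squared deviations in group 1 sum to at least $m/2$.

On $\mathcal Y$, both transformations are linear within each group. Thus both densities of $y$ agree there with normal densities under which the deviations and the two group means are independent. The deviations have the same law for both pairs, that of centered samples with variances $2$ and $3$, and they meet the above conditions with probability tending to one. The group means have variances between $2s^2/3$ and $s^2+o(1)$. Hence the minimum of the two densities has integral at least $m^{-54/s^2-o(1)}\ge2m^{-\epsilon}$ over $\mathcal Y$.

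By (\ref{post}), uniformly on $\mathcal Y$ and over group 1, the two best predictors are $\bar y_1+(y_i-\bar y_1)/2+o(1)$ and $\bar y_1+2(y_i-\bar y_1)/3+o(1)$. Here we used that $\tht_i\ge x/2$, that $\tau_i\le1$, and that $g$ is Lipschitz and linear on $[2,\infty)$. Their squared distance is at least $m/100$, so every predictor has squared distance at least $m/400$ from one of them. The two probabilities in question therefore sum to at least $2m^{-\epsilon}$. \hfill$\square$

\medskip\noindent{\bf A7. Proofs of Proposition \ref{prp:scale} and Corollary \ref{cor:q}.}\quad
In the proof of the proposition, constants may also depend on $\gamma$. Let $P^*$ be a candidate with covariance $\Sigma^*=K^*+D$, and put $W=\Sigma^*+a^2\Sigma$. For a symmetric matrix $\Omega$, Lemma \ref{lem:normal} and the Cauchy-Schwarz inequality give
$$
\{(1-a^2)\tr(\Omega D)+\tr(\Omega K^*)-a^2\tr(\Omega K)\}^2\le4B(P_{a,b},P^*)\,\tr(\Omega W\Omega W).
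$$
It thus suffices to find $\Omega$ with
$$
\tr(\Omega D)\ge cm,\qquad |\tr(\Omega K)|+|\tr(\Omega K^*)|\le C\sqrt m,\qquad \tr(\Omega W\Omega W)\le Cm.
$$
In case (b), take the orthogonal projection onto the complement of the given subspace. In case (c), take $\Omega=D-\bar DI$.

In case (a), let $\Pi$ project onto the orthogonal complement of the leading $\lfloor\gamma m/(8\kappa^2)\rfloor$ eigenvectors of both $K_0$ and $K_0^*$. Put $d=\tr(\Pi D)/\tr\,\Pi$ and $\Omega=\Pi(D-dI)\Pi$. Then $\tr\,\Omega=0$, the operator norm of $\Omega$ is at most $\kappa$, and
$$
\tr(\Omega D)=\|\Omega\|_F^2\ge\|D-dI\|_F^2-2\kappa^2\tr(I-\Pi)\ge\gamma m/2.
$$
The matrices $\Pi K_0\Pi$ and $\Pi K_0^*\Pi$ have trace at most $\sqrt m$. This gives the second condition, and also $\|\Pi W\Pi\|_F^2\le Cm$, which gives the third.

For the corollary, the net has $w_j\le CqL$. Bounding the divergence by its symmetrized version, the candidate $P^*$ nearest to the true parameter satisfies
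$$
{\rm KL}(P,P^*)\le\tfrac12\kappa^2\|\Sigma-\Sigma^*\|_F^2+\kappa\|\eta-\eta^*\|^2\le C.
$$
Thus $H\le CqL$, and Theorem \ref{thm:mse} applies. \hfill$\square$

\bigskip\noindent{\bf References}
\begin{description}
\item Bachoc, F., B\'etancourt, J., Furrer, R. and Klein, T. (2020). Asymptotic properties of the maximum likelihood and cross validation estimators for transformed Gaussian processes. {\it Electron. J. Stat.}, 14, 1962--2008.
\item Barron, A. R. and Cover, T. M. (1991). Minimum complexity density estimation. {\it IEEE Trans. Inform. Theory}, 37, 1034--1054.
\item Bickel, P. J. and Ritov, Y. (1997). Local asymptotic normality of ranks and covariates in transformation models. In {\it Festschrift for Lucien Le Cam}, 43--54. Springer.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). {\it Concentration Inequalities}. Oxford University Press.
\item Chen, X., Wu, W. B. and Yi, Y. (2009). Efficient estimation of copula-based semiparametric Markov models. {\it Ann. Statist.}, 37, 4214--4253.
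\item Dawid, A. P. (1984). Statistical theory: the prequential approach. {\it J. R. Stat. Soc. A}, 147, 278--292.
\item De Oliveira, V., Kedem, B. and Short, D. A. (1997). Bayesian prediction of transformed Gaussian random fields. {\it J. Amer. Statist. Assoc.}, 92, 1422--1433.
\item Fay, R. E. and Herriot, R. A. (1979). Estimates of income for small places: an application of James-Stein procedures to census data. {\it J. Amer. Statist. Assoc.}, 74, 269--277.
\item Ghosal, S. and van der Vaart, A. W. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. {\it Ann. Statist.}, 29, 1233--1263.
\item Hoff, P. D. (2007). Extending the rank likelihood for semiparametric copula estimation. {\it Ann. Appl. Stat.}, 1, 265--283.
\item Hoff, P. and Basu, S. (2026). Extended rank regression for all ordinal data. arXiv:2607.25006.
\item Horowitz, J. L. (1996). Semiparametric estimation of a regression model with an unknown transformation of the dependent variable. {\it Econometrica}, 64, 103--137.
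\item Kowal, D. R. and Wu, B. (2023). Monte Carlo inference for semiparametric Bayesian regression. arXiv:2306.05498.
\item Li, Y. and Lin, X. (2006). Semiparametric normal transformation models for spatially correlated survival data. {\it J. Amer. Statist. Assoc.}, 101, 591--603.
\item Opsomer, J. D., Claeskens, G., Ranalli, M. G., Kauermann, G. and Breidt, F. J. (2008). Non-parametric small area estimation using penalized spline regression. {\it J. R. Stat. Soc. B}, 70, 265--286.
\item Pettitt, A. N. (1982). Inference for the linear model using a likelihood based on ranks. {\it J. R. Stat. Soc. B}, 44, 234--243.
\item Rao, J. N. K. and Molina, I. (2015). {\it Small Area Estimation}, 2nd ed. Wiley.
\item Slud, E. V. and Maiti, T. (2006). Mean-squared error estimation in transformed Fay-Herriot models. {\it J. R. Stat. Soc. B}, 68, 239--257.
\item Sugasawa, S. and Kubokawa, T. (2017). Transforming response values in small area prediction. {\it Comput. Statist. Data Anal.}, 114, 47--60. arXiv:1509.03951.
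\item Sugasawa, S. and Kubokawa, T. (2019). Adaptively transformed mixed-model prediction of general finite-population parameters. {\it Scand. J. Stat.}, 46, 1025--1046.
\item Yang, Z. L. (2006). A modified family of power transformations. {\it Econom. Lett.}, 92, 14--19.
\item Zeng, D., Lin, D. Y. and Lin, X. (2008). Semiparametric transformation models with random effects for clustered failure time data. {\it Statist. Sinica}, 18, 355--377.
\end{description}

\end{document}
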